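\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newenvironment{roenumerate}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{caution}[theorem]{Caution}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dy}{\mathbb{S}}
\newcommand{\la}{\longrightarrow}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ori}{or}

\begin{document}

\title{Non-acyclic sums of boundedly acyclic groups}
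\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct countable groups $G_1,G_2,\ldots$, each with trivial real
bounded cohomology, whose direct sum has non-zero bounded cohomology in
degree~$3$. Thus bounded acyclicity does not pass to directed unions. The
same construction gives groups of every finite bounded cohomological
dimension $n\geq2$.
\end{abstract}

\subjclass[2020]{Primary 20J06, secondary 20E08}

\keywords{Bounded cohomology, directed unions, groups acting on trees}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Assumed background}
\label{S0}

We take for granted the basics of the bounded cohomology of discrete groups,
as found in Frigerio~\cite{Frigerio} or Monod~\cite{MonodBook}. A
\emph{Banach $G$--module} is a real Banach space $E$ with an isometric linear
action of $G$, and $H^*_b(G;E)$ is the cohomology of the complex
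$\ell^\infty(G^{*+1},E)^G$. We omit $E$ when it is the trivial module $\R$.
One always has $H^1_b(G)=0$, and $G$ is \emph{boundedly acyclic} if
$H^n_b(G)=0$ for all $n>0$.

\begin{reminder}
\label{R0.1}
We will quote the following. The first three items are standard.
\begin{roenumerate}
\item
A short exact sequence of Banach $G$--modules and continuous maps gives a long
exact sequence in bounded cohomology; bounded cochains lift by the open mapping
theorem. Hence $H^*_b(G;E)$ may be computed by taking invariants in any
resolution of $E$ by Banach modules without higher bounded cohomology.
\item
(Shapiro's lemma.) Let $G$ act on a set $S$, and let $E$ be the module of
bounded sections of an equivariant family of Banach spaces $(E_s)_{s\in S}$.
Then $H^*_b(G;E)$ is the cohomology of the $\ell^\infty$--product, over
representatives $s$ of the orbits, of the complexes defining
$H^*_b(\Stab(s);E_s)$. Indeed, equivariant retractions $G\la\Stab(s)$ give
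homotopy equivalences whose norms depend only on the degree.
\item
Inner automorphisms act trivially on bounded cohomology, by a homotopy whose
norm depends only on the degree. Amenable groups are boundedly acyclic, and
finite groups have no higher bounded cohomology with any coefficients.
\item
Suppose that, for every finitely generated subgroup $H\subset G$, there are
$t\in G$ and $2\leq q\leq\infty$ such that $H$ commutes with $t^pHt^{-p}$ for
$1\leq p<q$, and also with $t^q$ if $q$ is finite. Then $G$ is boundedly
acyclic. This is the criterion of Campagnolo, Fournier-Facio, Lodha and
Moraschini~\cite{CFLM}, which builds on Monod~\cite{MonodLamp}.
\end{roenumerate}
\end{reminder}

\begin{defin}
\label{D0.2}
A group is \emph{displaceable} if it satisfies the hypothesis of (iv) with
$q=\infty$ throughout. It is \emph{tame} if it has a displaceable normal
subgroup with amenable quotient. A pair $(B,\Omega)$ is \emph{admissible} if
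$B$ is a countable group acting faithfully and $2$--transitively on the
infinite set $\Omega$, the subgroups fixing one or two given points are tame,
and some involution in $B$ interchanges two points.
\end{defin}

Displaceable groups are closed under finite products and directed unions,
hence tame groups are closed under direct sums.

The familiar admissible pair is Thompson's group $T$ acting on the dyadic
circle $\dy=\Z[1/2]/\Z$; see~\cite{CFP}. The stabilizers are Thompson's group
$F$ and its square. The elements of $F$ which are trivial near the two ends of
the interval form a displaceable normal subgroup with quotient $\Z^2$. For the
involution take the rotation by $1/2$. We write $\ori(a,b,c)\in\{0,\pm1\}$ for
the cyclic orientation of three points of $\dy$. The cocycle
\[
e(t_0,t_1,t_2)\quad=\quad\ori(t_0\cdot0,\ t_1\cdot0,\ t_2\cdot0)
\]
represents a non-zero multiple of the Euler class, which does not vanish in the
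ordinary cohomology group $H^2(T;\R)$ by Ghys and Sergiescu~\cite{GS}.

\section{The counterexample}
\label{S1}

Boundedly acyclic groups, like amenable groups, are closed under extensions.
Amenable groups are also closed under directed unions, and one would like to
know whether boundedly acyclic groups are. The question is studied by
Fournier-Facio, L\"oh and Moraschini~\cite[Section~4]{FLM}. They prove that
vanishing passes to the union in degree~$2$. It does so in all degrees if the
norms of primitives can be bounded uniformly over the groups involved, and such
bounds are available for the usual sources of examples; see also Monod and
Nariman~\cite{MN}. As far as we know the general question has remained open.

We will show that the answer is no. The plan is borrowed from Neeman's
proof~\cite{Neeman} that derived categories need not be left-complete. Neeman
works over an infinite tensor product, and writes down cycles $\lambda_m$ which
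involve disjoint sets of factors. Every $\lambda_m$ is a boundary, and the
$\lambda_m$ assemble into a single cycle, but no choice of primitives can be
assembled. We will do this over a direct sum of groups, with the supremum norm
in the place of his finiteness condition.

Here is what that requires. Suppose we have boundedly acyclic groups $G_m$,
each containing $T$. The cocycle $e$ cannot extend to a bounded cocycle on
$G_m$. But suppose it nearly does: say that there is a bounded $2$--cochain
$\mu_m$ on $G_m$ whose restriction to $T$ is roughly $2^me$, while
$\lambda_m=\delta\mu_m$ has norm of order $2^{-m}$. Then
\[
\lambda\quad=\quad\sum_{m=1}^\infty\lambda_m
\]
is a bounded cocycle on $\bigoplus G_m$. Since $H^2_b(G_m)=0$, every bounded
primitive of $\lambda_m$ differs from $\mu_m$ by a coboundary, and is therefore
large on $T$. It follows that $\lambda$ has no bounded primitive.

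The link between direct sums and uniform bounds is already present
in~\cite{FLM}. What has been missing is a supply of boundedly acyclic groups
for which the bounds are bad. Ours come from the next proposition. For a set
$D$ let $A^n(D)$ be the space of bounded alternating functions on $D^{n+1}$,
with the simplicial differential $\delta$, and let $Z^n(D)\subset A^n(D)$ be
the cocycles.

\begin{prop}
\label{P1.1}
Let $r\geq1$. For $1\leq i\leq r$ let $\Gamma_i$ be a countable group, acting
faithfully on a countable set $D_i$ with at least three elements. There is an
admissible pair $(G,\Omega)$ with the following properties.
\begin{roenumerate}
\item
For every $n\geq2$ we have
\[
H^n_b(G)\quad\cong\quad\bigoplus_{i=1}^rH^{n-2}_b\big(\Gamma_i;Z^2(D_i)\big)\ .
\]
\item
For each $i$ there are an embedding $\Gamma_i\subset G$ and a
$\Gamma_i$--equivariant embedding $D_i\subset\Omega$, such that every
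$\Gamma_i$--invariant $c\in A^2(D_i)$ extends to a $G$--invariant
$\beta\in A^2(\Omega)$ with $\|\delta\beta\|\leq\|\delta c\|$.
\end{roenumerate}
\end{prop}

The permutation groups we feed into it are built from many copies of $T$. A
point of the set acted on marks a point of the circle in all but a small
proportion of the copies.

\begin{construction}
\label{C1.2}
Let $I=\{0,1\}^\N$, with the uniform product measure. Let $T$ act on
$\dy\sqcup\{*\}$, fixing the extra point $*$.
\begin{roenumerate}
\item
A permutation $s$ of the binary words of length $N$ acts on $I$ by
$wx\mapsto s(w)x$. Let $\Sigma$ be the locally finite group of all these
homeomorphisms, for all $N$.
\item
Put $\Gamma=C(I,T)\rtimes\Sigma$, where $C(I,T)$ is the group of locally
constant maps. It contains $T$ as the constant maps.
\item
For $m\geq1$ let $J_m$ be the set of locally constant maps
$j:I\la\dy\sqcup\{*\}$ for which $j^{-1}(*)$ has measure $4^{-m}$.
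\item
The element $(f,s)\in\Gamma$ takes $j$ to the map
$x\mapsto f(x)\cdot j(s^{-1}x)$. This action on $J_m$ is faithful and
transitive.
\end{roenumerate}
We let $G_m$ be a group which Proposition~\ref{P1.1} provides for the single
pair $(\Gamma,J_m)$.
\end{construction}

\begin{theorem}
\label{T1.3}
The countable groups $G_m$ of Construction~\ref{C1.2} are boundedly acyclic,
and so are their finite products. Nevertheless
\[
H^3_b\left(\bigoplus_{m=1}^\infty G_m\right)\quad\neq\quad0\ .
\]
In particular, an ascending union of boundedly acyclic groups need not be
boundedly acyclic.
\end{theorem}

\begin{remark}
\label{R1.4}
By the result of~\cite{FLM} recalled above, the degree $3$ cannot be lowered.
Our cocycle is defined on the whole of $\prod G_m$, so the unrestricted product
is not boundedly acyclic either. The proof also shows that there is no
universal bound on the norms of primitives of $3$--cocycles of norm one in
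boundedly acyclic groups. In the language of~\cite{FLM,MN}, the third vanishing
moduli of the $G_m$ tend to infinity.
\end{remark}

Proposition~\ref{P1.1} answers a second question. The \emph{bounded
cohomological dimension} of $G$ is the supremum of the $n$ with
$H^n_b(G)\neq0$. L\"oh~\cite{Loh} points out the absence of any example where
it is known to differ from $0$ and $\infty$, and we are not aware of one found
since. For instance, the bounded cohomology of the group of orientation
preserving homeomorphisms of the circle is a polynomial ring~\cite{MN}. But
take the trivial group acting on three points. Then $Z^2(D)=\R$, and the
proposition hands us a group whose bounded cohomology is the real cohomology of
the $2$--sphere. With a little more work we obtain

\begin{theorem}
\label{T1.5}
Let $b_2,b_3,\ldots$ be non-negative integers, almost all zero. There is a
countable group $G$ with $\dim H^n_b(G)=b_n$ for all $n\geq2$. In particular,
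every integer $n\geq2$ is the bounded cohomological dimension of a group.
\end{theorem}

\medskip

\noindent
{\bf Credits.}\ \
The groups of Proposition~\ref{P1.1} are variants of the kaleidoscopic groups
of Duchesne, Monod and Wesolek~\cite{DMW}, modified to make the stabilizers
displaceable. The formula for $\beta$ by means of medians comes, in the case of
cocycles, from that paper and from Duchesne and Monod~\cite{DM}. Aligned chains
on a tree are due to Bucher and Monod~\cite{BM}; the twist here is to leave out
the branch points. Computing bounded cohomology from an action with boundedly
acyclic stabilizers is the method of~\cite{FLM,MN}.

\section{The trees}
\label{S2}

This section proves Proposition~\ref{P1.1}. We will repeatedly discard
boundedly acyclic kernels. The lemma that allows this is essentially known, see
Moraschini and Raptis~\cite{MR}, and we include the short argument.

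\begin{lemma}
\label{L2.1}
Let $N$ be a boundedly acyclic normal subgroup of $G$, and put $Q=G/N$. Let $E$
be a Banach $Q$--module which, as a Banach space, is isomorphic to
$\ell^\infty(S)$ for some set $S$. Then inflation
$H^*_b(Q;E)\la H^*_b(G;E)$ is an isomorphism. In particular, tame groups and
finite products of boundedly acyclic groups are boundedly acyclic.
\end{lemma}

\begin{proof}
The complex $\ell^\infty(G^{*+1})^N$ computes $H^*_b(N)$, so it is a resolution
of $\R$. By the open mapping theorem, in each degree primitives can be chosen
with norm at most a constant times that of the cocycle. Working with one
coordinate of $\ell^\infty(S)$ at a time, we deduce that
$\ell^\infty(G^{*+1},E)^N$ is a resolution of $E$. Its terms have no higher
bounded cohomology over $Q$, by Shapiro's lemma, since $Q$ acts freely on
$N\backslash G^{n+1}$. The same holds for $\ell^\infty(Q^{*+1},E)$. The natural
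map between the two resolutions therefore induces an isomorphism on the
cohomology of $Q$--invariants, and this map is inflation.
\end{proof}

Fix the pairs $(\Gamma_i,D_i)$ of Proposition~\ref{P1.1}. We add one more,
namely $D_0=\{+,-\}$ with $\Gamma_0=\Sym(D_0)$.

\begin{defin}
\label{D2.2}
A \emph{finite labelled tree} is a non-empty finite simplicial tree in which
each vertex $x$ is given a \emph{type} $i\in\{0,\ldots,r\}$, and an injection
of the set of edges at $x$ into $D_i$. We write $D_x=D_i$ and
$\Gamma_x=\Gamma_i$. For $y\neq x$ we let $x(y)\in D_x$ be the label, at $x$,
of the first edge on the path from $x$ to $y$.

A \emph{labelled tree} is a non-empty countable set $X$, with types and with
elements $x(y)\in D_x$ for $x\neq y$, in which every finite subset is contained
in a \emph{finite subtree}. By this we mean a subset which, with the induced
data, is the vertex set of a finite labelled tree. We call $X$ \emph{rich} if
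\begin{roenumerate}
\item
for all $x\in X$ and $d\in D_x$ there is a $y$ with $x(y)=d$, and
\item
for all $x\neq y$, all types $i$ and all $d\neq d'$ in $D_i$, there is a $z$ of
type $i$ with $z(x)=d$ and $z(y)=d'$.
\end{roenumerate}
\end{defin}

Rich trees exist: start with a point, and meet the countably many requirements
one by one by adding leaves and subdividing edges.

Points of type $0$ are called \emph{regular}, and the others \emph{branch
points}. We say that $z$ lies \emph{between} $x$ and $y$ if $z\neq x,y$ and
$z(x)\neq z(y)$. Segments $[x,y]$ and medians of triples then have their usual
meaning and properties, since any assertion about finitely many points can be
checked in a finite simplicial tree. The finite subtrees are the non-empty
finite subsets closed under medians. A finite set is \emph{aligned} if it lies
in a segment. Put
\[
\Br(x,d)=\{z\neq x\mid x(z)=d\}\ ,\qquad
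Y(x,y)=\Br\big(x,x(y)\big)\cap\Br\big(y,y(x)\big)\ .
\]
Thus $Y(x,y)$ consists of the points whose median with $x$ and $y$ is neither
$x$ nor $y$.

Let $X$ be rich, and let $g:X\la X$ be a bijection preserving types. We say
that $g$ has \emph{local permutation} $\gamma_x\in\Sym(D_x)$ at $x$ if
$(gx)(gy)=\gamma_x\cdot x(y)$ for all $y\neq x$. Those $g$ which have a local
permutation in $\Gamma_x$ at every $x$ form a group $\Aut(X)$. For a subgroup
$G\subset\Aut(X)$ and a finite subtree $K$, we write $G_{(K)}$ for the subgroup
of elements which fix each point of $K$ and have trivial local permutation
there.

\begin{lemma}
\label{L2.3}
Let $K$ be a finite subtree of a rich tree $X$. Let $f:K\la X$ be an injection
preserving types, and suppose given $\gamma_x\in\Sym(D_x)$, for $x\in K$, with
$(fx)(fy)=\gamma_x\cdot x(y)$ for all $x\neq y$ in $K$. Then $f$ extends to a
type-preserving bijection of $X$, with local permutation $\gamma_x$ at each
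$x\in K$ and trivial local permutation elsewhere.
\end{lemma}

\begin{proof}
Change the labels of the source, at each $x\in K$, by $\gamma_x$. The source
remains rich, so it suffices to show that an isomorphism between finite
subtrees of two rich trees, preserving types and labels, extends to the whole
trees. We go back and forth. Any point can be adjoined to a finite subtree in
at most two steps, each of which subdivides an edge or adds a leaf. A
subdivision can be matched in the other tree by Definition~\ref{D2.2}(ii). To
match a leaf, use (i) to find some point in the required direction, and then
(ii) to find a closer one with the required type and the required label
pointing back.
\end{proof}

\begin{remark}
\label{R2.4}
Let $K$ be a finite subtree of the rich tree $X$. Its complement is the
disjoint union of \emph{regions}: the $Y(a,b)$ with $a,b$ adjacent in $K$, and
the $\Br(a,d)$ with $a\in K$ which do not meet $K$. If $z$ lies in a region and
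$y$ does not, then $z(y)=z(a)$, where $a\in K$ is the point bounding the region
on the side of $y$. We record two consequences.
\begin{roenumerate}
\item
The elements of $\Aut(X)_{(K)}$ preserve every region, and they may be patched.
That is, given one of them for each region, there is an element of
$\Aut(X)_{(K)}$ which agrees on each region with the given one.
\item
Fix $v\in X$ and $d_0\in D_v$. Lemma~\ref{L2.3}, with $K=\{v\}$, gives
bijections $\iota_d:\Br(v,d_0)\la\Br(v,d)$ preserving types and labels,
including the labels pointing to $v$. Let $\gamma\in\Gamma_v$ fix $v$ and act
on $\Br(v,d)$ by $\iota_{\gamma d}^{}\iota_d^{-1}$. This defines an embedding
$\Gamma_v\la\Aut(X)$, under which $\gamma$ has local permutation $\gamma$ at
$v$. We call it a \emph{rigid lift}.
\end{roenumerate}
\end{remark}

An element of $\Aut(X)_{(K)}$ may move points arbitrarily close to $K$, which
leaves no room to displace it. We make room by inserting new material next to
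every point.

\begin{construction}
\label{C2.5}
Choose two points $p\neq q$ in some rich tree, and put $Y=Y(p,q)$. For a rich
tree $X$ define
\[
X^+\quad=\quad X\ \sqcup\ \{(x,d,y)\mid x\in X,\ d\in D_x,\ y\in Y\}\ .
\]
The picture is that a copy of $Y$ is inserted at $x$ in the direction $d$, with
its $p$--end facing $x$ and its $q$--end facing the old points of $\Br(x,d)$.
In formulas, let $\pi:X^+\la X$ be the retraction with $\pi(x,d,y)=x$. The
point $(x,d,y)$ has the type of $y$, and the labels are as follows.
\begin{roenumerate}
\item
For $x\in X$ we put $x(z)=x(\pi z)$ if $\pi z\neq x$, and $x(z)=d$ if
$z=(x,d,y)$.
\item
For $u=(x,d,y)$ we put $u(z)=y(y')$ if $z=(x,d,y')$. We put $u(z)=y(q)$ if
$\pi z\in\Br(x,d)$, and $u(z)=y(p)$ in all other cases.
\end{roenumerate}
Every finite subset of $X^+$ lies in a finite subtree, obtained by splicing
finite pieces of $Y$ into the edges of a finite subtree of $X$. And $X^+$ is
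rich. Condition (i) of Definition~\ref{D2.2} is clear. For condition (ii),
applied to points $z\neq z'$, use a point of $X$ if $\pi z\neq\pi z'$, and
otherwise a point in a copy of $Y$ containing $z$ or $z'$. The formula
\[
g(x,d,y)\quad=\quad(gx,\gamma_xd,y)\ ,
\]
where $\gamma_x$ is the local permutation of $g$ at $x$, embeds $\Aut(X)$ in
$\Aut(X^+)$. The local permutations are unchanged at the old points and trivial
at the new ones.

Now start with a rich tree $X_0$, and put $X_{k+1}=X_k^+$. The group
$\widetilde G=\bigcup\Aut(X_k)$ acts on the rich tree $X_\infty=\bigcup X_k$.
Let $\Omega$ be the set of regular points of $X_\infty$.
\end{construction}

\begin{lemma}
\label{L2.6}
There is a countable subgroup $G\subset\widetilde G$ such that
\begin{roenumerate}
\item
$G$ is transitive on the points of $X_\infty$ of each type and, for each $n$,
on the aligned $(n+1)$--tuples of distinct regular points listed in order along
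a segment.
\item
For each $i\geq0$, the group $G$ contains a rigid lift
$\Gamma_i\la\Aut(X_0)$ at some point of type $i$.
\item
For every finite subtree $K\subset X_\infty$ the group $G_{(K)}$ is
displaceable.
\end{roenumerate}
\end{lemma}

\begin{proof}
It suffices to prove (i)--(iii) for $\widetilde G$. For then we can start with
a countable subgroup satisfying (i) and (ii), adjoin a displacing element for
each $K$ and each finitely generated subgroup needing one, repeat this
countably often, and take the union.

For $\widetilde G$ part (ii) is clear. Part (i) is Lemma~\ref{L2.3}, applied in
some $X_k$; note that all local permutations are allowed at regular points. We
prove (iii). Let $H\subset\widetilde G_{(K)}$ be finitely generated, and choose
$k$ with $K\subset X_k$ and $H\subset\Aut(X_k)$. We work in $X_{k+1}$. There
$H$ fixes pointwise all the copies of $Y$ inserted at points of $K$.

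For each region of $K$ we will find distinct points $a,u,w,b$, in this order
along a segment, with $u$ and $w$ regular, such that the points of the region
moved by $H$ all lie in $Y(u,w)$. If the region is $Y(a,b)$, take $u$ in the
copy of $Y$ inserted at $a$ and $w$ in the copy inserted at $b$. If the region
is $\Br(a,d)$, choose a branch point $v$ between the two ends of the copy
inserted at $(a,d)$, and choose $b$ in a direction at $v$ which leads to
neither end. Take $u$ between $a$ and $v$, and $w$ between $v$ and $b$. A point
of the region outside the copy has median $v$ with $u$ and $w$, as required.

In either case Lemma~\ref{L2.3} gives a $t\in\Aut(X_{k+1})_{(K)}$ with $tb=b$
and $tu=w$. It preserves the ordered segment $[a,b]$, so the points
$u,tu,t^2u,\ldots$ move monotonically towards $b$, and the sets
$t^nY(u,w)=Y(t^nu,t^{n+1}u)$ are pairwise disjoint. By Remark~\ref{R2.4}(i) one
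element $t$ does this in all the regions at once. For $n\geq1$ the groups $H$
and $t^nHt^{-n}$ then have disjoint supports in $X_{k+1}$, and so they commute.
\end{proof}

This is the group $G$ of Proposition~\ref{P1.1}. To compute its cohomology we
use the simplicial complex $\mathcal A$ whose simplices are the aligned subsets
of $\Omega$. Let $C^*$ be its complex of bounded alternating cochains. Any two
points are aligned, so $C^1=A^1(\Omega)$. Let $W$ be the Banach $G$--module of
bounded families $(z_v)$, where $v$ runs over the branch points of $X_\infty$
and $z_v\in Z^2(D_v)$.

\begin{lemma}
\label{L2.7}
We have $H^0(C^*)=\R$, and $H^n(C^*)=0$ for $n\geq2$. If $Z\subset C^1$ denotes
the cocycles, there is an exact sequence of Banach $G$--modules
\[
0\la\R\la C^0\la Z\la W\la0\ .
\]
\end{lemma}

\begin{proof}
First we define the last map. Given $f\in Z$, a branch point $v$, and regular
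points $x,y,z$ in three different directions at $v$, put
\[
z_v\big(v(x),v(y),v(z)\big)\quad=\quad f(y,z)-f(x,z)+f(x,y)\ .
\]
Since $f$ is additive on aligned triples, the right hand side does not change
when $x$ is replaced by a regular point between $v$ and $x$. Any finitely many
points of $\Br(v,d)$ are separated from $v$ by a common regular point, so the
right hand side depends only on the three directions. Choosing one regular
point in each direction shows that $z_v$ is a cocycle, and
$\|z_v\|\leq3\|f\|$. We have a bounded equivariant map $Z\la W$ which kills
coboundaries.

The rest of the argument need not be equivariant. Fix $o\in\Omega$, and let
$\mathcal S\subset\mathcal A$ consist of the simplices $\sigma$ with
$\sigma\cup\{o\}$ aligned. This is a cone, so its bounded cohomology is $\R$ in
degree $0$. We compute the complex of bounded cochains vanishing on
$\mathcal S$.

Let $\sigma$ be a simplex not in $\mathcal S$. The median of $o$ and the two
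extreme points of $\sigma$ is a branch point $v$. In particular
$v\notin\sigma$, and $v$ cuts $\sigma$ into two non-empty parts, lying in
directions $d\neq d'$ different from $v(o)$. Order the regular points of
$\Br(v,d)$ by declaring $x\leq y$ if $x\in[v,y]$, and let $\Delta_p(v,d)$ be
the set of chains with $p+1$ elements. The simplices giving rise to
$(v,\{d,d'\})$ are exactly the unions of a chain in $\Delta_p(v,d)$ and a chain
in $\Delta_q(v,d')$, with $p,q\geq0$. A face of such a simplex is of the same
kind unless one of the parts has become empty, in which case it lies in
$\mathcal S$. Thus the relative complex is the $\ell^\infty$--product, over all
$(v,\{d,d'\})$, of the total complexes of the double complexes
\[
\ell^\infty\big(\Delta_p(v,d)\times\Delta_q(v,d')\big)\ ,
\]
with the displayed term in degree $p+q+1$.

Choose regular points $x_k\in\Br(v,d)$ which eventually lie strictly below any
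given one, and a non-principal ultrafilter on $\N$. The operator which puts
$x_k$ at the bottom of the first chain, evaluates the cochain, and takes the
limit along the ultrafilter, has norm at most $1$. It contracts each row onto
the functions of the second chain alone, compatibly with the other
differential. Now do the same for $d'$. Each total complex is thereby homotopy
equivalent to the constants in degree $1$, with bounds independent of $v$, $d$
and $d'$.

It follows that $H^0(C^*)=\R$ and $H^n(C^*)=0$ for $n\geq2$. It also follows
that every class in $H^1(C^*)$ has a unique representative $f$ which vanishes
on $\mathcal S$ and takes a constant value $f_v(d,d')$ on the edges from
$\Br(v,d)$ to $\Br(v,d')$, for all $(v,d,d')$ as above. The $f_v$ may be any
bounded family of alternating functions on the sets
$(D_v\smallsetminus\{v(o)\})^2$. For this representative
\[
z_v\big(v(o),d,d'\big)\quad=\quad f_v(d,d')\ .
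\]
But, for any set $D$ and any $d_0\in D$, the map $z\mapsto z(d_0,-,-)$ is an
isomorphism $Z^2(D)\la A^1(D\smallsetminus\{d_0\})$ whose inverse has norm at
most $3$. Hence $H^1(C^*)\la W$ is bijective.
\end{proof}

\noindent
{\bf Proof of Proposition~\ref{P1.1}.}\ \
The group $G$ acts faithfully on $\Omega$, since every branch point is a median
of regular points. It acts $2$--transitively by Lemma~\ref{L2.6}(i), and the
rigid lift of $\Gamma_0$ supplies an involution. If $\sigma$ is a simplex of
$\mathcal A$, then the displaceable group $G_{(\sigma)}$ has index two in the
setwise stabilizer of $\sigma$. When $\sigma$ has at least two vertices,
$G_{(\sigma)}$ is the pointwise stabilizer and the other coset reverses
$\sigma$. In particular $(G,\Omega)$ is admissible.

There is one orbit of $n$--simplices for each $n$. Shapiro's lemma and
Lemma~\ref{L2.1} therefore tell us that $C^n$ has no higher bounded cohomology.
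The space $(C^n)^G$ is $\R$ if the reversal of $n+1$ points is an even
permutation, that is if $n\equiv0,3\pmod4$, and is zero otherwise. The
differential $(C^{4k-1})^G\la(C^{4k})^G$ is multiplication by
$\sum_{i=0}^{4k}(-1)^i=1$. Thus the invariants of the resolution
$C^1\la C^2\la\cdots$ of $Z$ form an exact complex, and $H^*_b(G;Z)=0$ in all
degrees. Breaking the sequence of Lemma~\ref{L2.7} into two short exact
sequences we find, for $n\geq2$,
\[
H^n_b(G)\quad\cong\quad H^{n-1}_b(G;C^0/\R)\quad\cong\quad H^{n-2}_b(G;W)\ .
\]
Choose a point $v_i$ of each type $i\geq1$, as in Lemma~\ref{L2.6}(ii). By
Shapiro's lemma the last group is the direct sum of the
$H^{n-2}_b(\Stab(v_i);Z^2(D_i))$. The local permutation at $v_i$ is a
surjection $\Stab(v_i)\la\Gamma_i$ with displaceable kernel, and we saw at the
end of the last proof that $Z^2(D_i)$ is isomorphic to some $\ell^\infty(S)$.
Lemma~\ref{L2.1} now gives (i).

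For (ii), embed $\Gamma_i$ by the rigid lift at $v_i$. In the notation of
Remark~\ref{R2.4}(ii), choose a regular point $x\in\Br(v_i,d_0)$ of $X_0$ and
embed $D_i$ by $d\mapsto\iota_d(x)$. Given $c$, put
\[
\beta(x_0,x_1,x_2)\quad=\quad\sum_{v}c\big(v(x_0),v(x_1),v(x_2)\big)\ ,
\]
the sum being over the points $v$ of type $i$. Only the median of the three
points can contribute. Hence $\beta$ is bounded, alternating and
$G$--invariant, and it extends $c$. Its coboundary is the sum of the terms
$(\delta c)\big(v(x_0),\ldots,v(x_3)\big)$. Such a term vanishes unless the
four directions are distinct, which happens for at most one $v$. Therefore
$\|\delta\beta\|\leq\|\delta c\|$.
\hfill$\Box$

\section{The proof}
\label{S3}

Under a symmetry hypothesis, the formula of Proposition~\ref{P1.1}(i) says that
$G$ behaves like the mapping cone of the inclusion of a point stabilizer.

\begin{lemma}
\label{L3.1}
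Let a group $\Gamma$ act transitively on a set $D$. Assume that, for any
$j\neq j'$ in $D$, the subgroup fixing both is a product $P\times N$ with $N$
tame, and that some involution $\tau\in\Gamma$ interchanges $j$ and $j'$,
centralizes $P$ and normalizes $N$. Then, for $j\in D$, the restriction maps
fit in a long exact sequence
\[
H^{n-2}_b\big(\Gamma;Z^2(D)\big)\to H^n_b(\Gamma)\to H^n_b\big(\Stab(j)\big)
\to H^{n-1}_b\big(\Gamma;Z^2(D)\big)\to\cdots
\]
\end{lemma}

\begin{proof}
We have an exact sequence
\[
0\la\R\la A^0(D)\la A^1(D)\la Z^2(D)\la0\ ,
\]
and Shapiro's lemma identifies the map induced by $\R\la A^0(D)$ with
restriction to $\Stab(j)$. So it suffices to show that
$H^*_b(\Gamma;A^1(D))$ vanishes in all degrees.

Index the orbits of unordered pairs by $\alpha$. Their stabilizers have the
form $M_\alpha=P_\alpha\times(N_\alpha\rtimes\Z/2)$. By Shapiro's lemma we must
show that the $\ell^\infty$--product of the complexes defining
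$H^*_b(M_\alpha;\R^-)$ is exact, where $\R^-$ is the sign representation of
$\Z/2$. There may be infinitely many orbits, so we need uniform bounds. Put
\[
P=\bigoplus P_\alpha\ ,\qquad N=\bigoplus N_\alpha\ ,\qquad
M=P\times(N\rtimes\Z/2)\ ,
\]
with $\Z/2$ acting on all the $N_\alpha$ at once. Since $N$ is tame,
Lemma~\ref{L2.1} gives $H^*_b(M;\R^-)=H^*_b(P\times\Z/2;\R^-)$. This is zero,
because a central element acts on the coefficients by $-1$. By the open mapping
theorem there are constants $\kappa_n$ such that every bounded $n$--cocycle $f$
on $M$ with values in $\R^-$ has a primitive of norm at most $\kappa_n\|f\|$.
Each $M_\alpha$ is a retract of $M$, compatibly with the maps to $\Z/2$, so the
same constants serve for all the $M_\alpha$.
\end{proof}

Now let $\Gamma$ be the group of Construction~\ref{C1.2}. For a binary word
$w$, transport along $x\mapsto wx$ gives an isomorphism of $\Gamma$ with its
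subgroup of elements supported in the cylinder $wI$. We denote the resulting
endomorphism by $\ph_w:\Gamma\la\Gamma$. The next lemma is proved without
computing $H^*_b(\Gamma)$, by the classical method of cross effects.

\begin{lemma}
\label{L3.2}
For every word $w$ and every $n$, the map
$\ph_w^*:H^n_b(\Gamma)\la H^n_b(\Gamma)$ is an isomorphism.
\end{lemma}

\begin{proof}
If $S$ is a set of words of the same length $N$, then the $\ph_w$ with $w\in S$
have commuting images, and their pointwise product is an endomorphism $\ph_S$.
We have $\ph_S\ph_{S'}=\ph_{SS'}$, where $SS'$ is the set of concatenations.

Let $\psi=\ph_{\{0,1\}}$; we claim that $\psi^*$ is the identity. The group
$\Gamma$ is the increasing union of the wreath products
$T\wr\Sym(\{0,1\}^N)$. On the $N$th of them $\psi$ agrees with conjugation by
an element of $\Sigma$, namely a cyclic permutation of the first $N+1$
coordinates of $I$. So, for a bounded cocycle $f$, the restriction of
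$\psi^*f-f$ to this subgroup has a primitive whose norm is bounded
independently of $N$. The pointwise limit of these along a non-principal
ultrafilter is a bounded primitive on $\Gamma$, proving the claim.

Two sets of words with the same length and cardinality give conjugate
endomorphisms. Together with the claim, this shows that the operator $\ph_S^*$
on $H^n_b(\Gamma)$ depends only on $t=|S|/2^N$. Call it $\Phi(t)$. For dyadic
$s,t\in[0,1]$ we have
\[
\Phi(s)\Phi(t)=\Phi(st)\ ,\qquad\Phi(1)=1\ .
\]

Next we show that $\Phi(t)$ is a polynomial in $t$. Number the factors of
$\Gamma^{n+2}$ from $0$ to $n+1$. For $L\subset\{1,\ldots,n+1\}$ let $p_L$ be
the endomorphism which keeps the factors in $\{0\}\cup L$ and kills the others.
Consider the operator $\theta=\sum(-1)^{|L|}p_L$ on the bar complex of
$\Gamma^{n+2}$. The Eilenberg--Zilber theorem gives natural chain maps $\alpha$
and $\nabla$, to and from the tensor product of the bar complexes of the
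factors, and a natural homotopy $h$ with
$1-\nabla\alpha=\partial h+h\partial$. In each degree $h$ is a fixed finite
linear combination of products of simplicial operators, so it is bounded for
the $\ell^1$--norm. If $\varepsilon$ is induced by the trivial endomorphism of
$\Gamma$, naturality gives
\[
\alpha\theta\quad=\quad\big(1\otimes(\varepsilon-1)^{\otimes(n+1)}\big)\alpha\ .
\]
Now $\varepsilon-1$ vanishes in degree $0$, so $\alpha\theta$ vanishes in
degree $n$. In that degree we therefore have
$\theta=\partial h\theta+h\theta\partial$. For a bounded $n$--cocycle $f$ it
follows that $f\theta=\delta(fh\theta)$. In other words
$\sum(-1)^{|L|}p_L^*=0$ on $H^n_b(\Gamma^{n+2})$.

Take a set $S$ of $a$ words of length $N$, and $n+1$ further words
$w_1,\ldots,w_{n+1}$ of that length. Pull a class back along the homomorphism
\[
(\gamma_0,\ldots,\gamma_{n+1})\quad\mapsto\quad
\ph_S(\gamma_0)\,\ph_{w_1}(\gamma_1)\cdots\ph_{w_{n+1}}(\gamma_{n+1})\ ,
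\]
apply the identity just proved, and restrict to the diagonal. The result is
\[
\sum_{i=0}^{n+1}(-1)^i\binom{n+1}{i}\,\Phi\left(\frac{a+i}{2^N}\right)
\quad=\quad0\ .
\]
Hence, on the multiples of $2^{-N}$ in $[0,1]$, the function $\Phi$ agrees with
a polynomial of degree at most $n$ whose coefficients are linear operators.
This polynomial is independent of $N$ once $2^N\geq n$, and we use it to define
$\Phi(t)$ for all real $t$. The polynomial identity $\Phi(s)\Phi(t)=\Phi(st)$
persists. If $w$ has length $N$, then $\Phi(2^N)$ is a two-sided inverse for
$\ph_w^*=\Phi(2^{-N})$.
\end{proof}

\begin{caution}
\label{C3.3}
Lemma~\ref{L3.2} gives no bound on the inverse which is independent of $w$, and
there is none: $\ph_w^*$ multiplies the average over $I$ of the Euler classes
by the measure of $wI$. Invertibility is what will make each $G_m$ boundedly
acyclic. The growth of the inverse is what will prevent their sum from
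being so.
\end{caution}

\noindent
{\bf Proof of Theorem~\ref{T1.3}.}\ \
For a clopen set $V\subset I$ and a subgroup $L\subset T$, write
$L[V]=C(V,L)\rtimes\Sigma_V$, where $\Sigma_V$ consists of the elements of
$\Sigma$ supported in $V$. If $L$ is tame then so is $L[V]$. Indeed, let $L'$
be a displaceable normal subgroup of $L$ with amenable quotient. Then $C(V,L')$
is a directed union of finite powers of $L'$, hence displaceable, and the
quotient $C(V,L/L')\rtimes\Sigma_V$ is amenable.

We check that Lemma~\ref{L3.1} applies to $(\Gamma,J_m)$. Let $j\neq j'$. After
translating by an element of $C(I,T)$, we may assume that $(j(x),j'(x))$ is
always one of
\[
(*,*)\ ,\qquad(*,0)\ ,\qquad(0,*)\ ,\qquad(0,0)\ ,\qquad(0,1/2)\ .
\]
Let $V_1,\ldots,V_5$ be the clopen sets on which these values are taken. The
five pairs lie in different $T$--orbits, so the subgroup fixing $j$ and $j'$ is
$P\times N$, where
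\[
P=T[V_1]\ ,\qquad N=F[V_2]\times F[V_3]\times F[V_4]\times(F\times F)[V_5]\ .
\]
The group $N$ is tame. Because $j^{-1}(*)$ and $j'^{-1}(*)$ have the same
measure, so do $V_2$ and $V_3$. Let $\tau$ interchange $V_2$ and $V_3$ by an
element of $\Sigma$ with square $1$, rotate the circle by $1/2$ over $V_5$, and
be trivial elsewhere. It has the properties required.

Let $w$ be a word of length $2m$, and from now on let $j\in J_m$ be the map
equal to $*$ on $wI$ and to $0$ elsewhere. Then
\[
\Stab(j)\quad=\quad\ph_w(\Gamma)\times F[I\smallsetminus wI]\ .
\]
By Lemma~\ref{L2.1}, restriction from $\Stab(j)$ to $\ph_w(\Gamma)$ is an
isomorphism in bounded cohomology. By Lemma~\ref{L3.2} so is restriction from
$\Gamma$ to $\ph_w(\Gamma)$, and hence so is restriction from $\Gamma$ to
$\Stab(j)$. Lemma~\ref{L3.1} gives $H^*_b(\Gamma;Z^2(J_m))=0$, and
Proposition~\ref{P1.1}(i) says that $G_m$ is boundedly acyclic.
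Lemma~\ref{L2.1} takes care of the finite products.

It remains to produce the class in degree $3$. Extend $\ori$ by zero to triples
containing $*$, and define a $\Gamma$--invariant element of $A^2(J_m)$ by
\[
c_m(j_0,j_1,j_2)\quad=\quad\int_I\ori\big(j_0(x),j_1(x),j_2(x)\big)\,dx\ .
\]
The integrand of $\delta c_m(j_0,\ldots,j_3)$ vanishes wherever none of the
four values is $*$. The remaining set has measure at most $4\cdot4^{-m}$, and
on it at most one of the four terms is non-zero. Thus
$\|\delta c_m\|\leq4\cdot4^{-m}$. Let $\beta_m$ be the extension of $c_m$ given
by Proposition~\ref{P1.1}(ii), and define bounded invariant cochains on $G_m$
by
\[
\mu_m(g_0,g_1,g_2)=2^m\beta_m(g_0j,g_1j,g_2j)\ ,\qquad\lambda_m=\delta\mu_m\ .
\]
We have arranged that
\begin{roenumerate}
\item
$\|\lambda_m\|\leq4\cdot2^{-m}$.
\item
The restriction of $\mu_m$ to $T\subset\Gamma\subset G_m$ is
$2^m(1-4^{-m})\,e$.
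\end{roenumerate}
By (i) the pullbacks of the $\lambda_m$ add up to a bounded $3$--cocycle
$\lambda$ on $\prod G_m$. Its restriction to $G_m$ is $\lambda_m$, since
$\lambda_k(1,1,1,1)=0$ for all $k$.

Suppose that $\lambda=\delta\nu$ on $\bigoplus G_m$, with $\nu$ bounded. Fix an
ordinary real $2$--cycle $\zeta$ of $T$ with $\langle e,\zeta\rangle=1$, and
let $\zeta_m$ be its image in $G_m$. On $G_m$ the difference $\mu_m-\nu$ is a
bounded cocycle, hence a coboundary, and so it vanishes on $\zeta_m$. Using
(ii) we conclude that
\[
2^m(1-4^{-m})\quad=\quad\langle\mu_m,\zeta_m\rangle
\quad=\quad\langle\nu,\zeta_m\rangle
\quad\leq\quad\|\nu\|\cdot\|\zeta\|_1
\]
for every $m$, which is absurd.
\hfill$\Box$

\medskip

\noindent
{\bf Proof of Theorem~\ref{T1.5}.}\ \
Call a pair $(\Lambda,D)$, of the kind allowed in Proposition~\ref{P1.1},
\emph{$n$--spherical} if $H^*_b(\Lambda;Z^2(D))$ is $\R$ in degree $n-2$ and
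zero in all other degrees. It suffices to find one for each $n\geq2$. We then
apply the proposition to a family containing $b_n$ copies of it for each $n$;
if all the $b_n$ vanish the trivial group will do.

The trivial group acting on three points is $2$--spherical. Suppose we have an
$n$--spherical pair. Proposition~\ref{P1.1} turns it into an admissible pair
$(B,\Omega)$, where in positive degrees $H^*_b(B)$ is $\R$, concentrated in
degree $n$. Choose $\omega\neq\omega'$ in $\Omega$, interchanged by an
involution. We repeat Construction~\ref{C1.2} with $\N$ in place of $I$. Let
\[
\Lambda\quad=\quad\Big(\bigoplus_\N B\Big)\rtimes\Sym_f(\N)\ ,
\]
where $\Sym_f$ denotes the finitely supported permutations. Let $D$ be the set
of maps $j:\N\la\Omega\sqcup\{*\}$ which take the value $*$ exactly once and
the value $\omega$ at all but finitely many places. The action of $\Lambda$ on
$D$ is faithful and transitive.

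For $V\subset\N$ and a subgroup $L\subset B$ put
$L[V]=(\bigoplus_VL)\rtimes\Sym_f(V)$; again this is tame if $L$ is. Any pair
$j\neq j'$ can be translated so that its values are among $(*,*)$,
$(*,\omega)$, $(\omega,*)$, $(\omega,\omega)$ and $(\omega,\omega')$, taken on
sets $V_1,\ldots,V_5$. Here $|V_2|=|V_3|\leq1$ and $V_5$ is finite. The
subgroup fixing $j$ and $j'$ is $B[V_1]$ times a tame group supported outside
$V_1$, and $\tau$ is defined as in the previous proof. Thus Lemma~\ref{L3.1}
applies.

A finitely generated subgroup of $\Lambda$ is supported on a finite subset of
$\N$, which an involution moves off itself. Hence $\Lambda$ is boundedly
acyclic, by Reminder~\ref{R0.1}(iv) with $q=2$. The stabilizer of
$(*,\omega,\omega,\ldots)$ is the product of $B$ and a tame group, so it has
the bounded cohomology of $B$. Lemma~\ref{L3.1} now gives
\[
H^{k-1}_b\big(\Lambda;Z^2(D)\big)\quad\cong\quad H^k_b(B)
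\]
for all $k\geq1$, and the pair $(\Lambda,D)$ is $(n+1)$--spherical.
\hfill$\Box$

\end{document}
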